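\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mbz}{\mathbb Z}
\newcommand{\mbc}{\mathbb C}
\newcommand{\mbp}{\mathbb P}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcX}{\mathcal X}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title[Calabi--Yau threefolds of type III]{Calabi--Yau threefolds of type III, one blow-up at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of N.-H.\ Lee's theorem on the construction of $d$-semistable Calabi--Yau threefolds of type III. The hypotheses of the theorem turn out to be preserved by a single blow-up, locally that of a point in a plane, and the theorem follows by repeating this blow-up.
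\end{abstract}
\maketitle

\section{Introduction}

By a Calabi--Yau threefold we mean a compact K\"ahler threefold $M$ with $K_M\sim 0$ and $H^1(M,\mco_M)=H^2(M,\mco_M)=0$. One way to obtain such a threefold is to smooth a normal crossing variety. The method goes back to the work of V.\ Kulikov, U.\ Persson and H.\ Pinkham on degenerations of $K3$ surfaces (\cite{Ku,PePi}) and to R.\ Friedman, who introduced $d$-semistability (\cite{Fr}). Y.\ Kawamata and Y.\ Namikawa proved a smoothing theorem in dimension at least three and applied it to varieties with two components, made $d$-semistable by blowing up curves in the double locus (\cite{KaNa}). Projectivity is a real issue in such constructions, as the examples of K.\ Hashimoto and T.\ Sano show (\cite{HaSa}).

With three components the blow-up centers meet the triple curve, and the blown-up components need not fit together. N.-H.\ Lee found conditions on the centers, and an order for the blow-ups, under which they fit together to a projective $d$-semistable variety $\widetilde Y$ that is smoothable to a Calabi--Yau threefold. This is the main theorem of \cite{Lee} (Corollary 5.7 there; we use the numbering of the arXiv version). Later S.\ Felten, M.\ Filip and H.\ Ruddat smoothed normal crossing varieties that are not $d$-semistable by allowing a singular total space (\cite{FeFiRu}); their theorem does not produce $\widetilde Y$. Related local blow-ups appear as log crepant resolutions in the work of A.\ Corti, T.\ Gr\"afnitz and H.\ Ruddat (\cite{CoRu,CoGrRu}).

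In this note we give a simpler proof of Lee's theorem. The proof in \cite{Lee} first builds $\widetilde Y$ from three towers of blow-ups and then examines the result. It computes normal classes on each double surface in two stages, and it constructs ample divisors, again in two stages, with weights obtained from the relative cone of curves of a tower. We replace these arguments by one observation (Lemma \ref{step}): \emph{the hypotheses of the theorem are preserved by a single blow-up, which moves one of the given curves off one of the components}. A curve in the double locus that misses two of the three components is empty. So after finitely many steps no curves are left, and the hypotheses then say that the variety is $d$-semistable. The only computation is the blow-up of the origin in $\mbc^2$.

The statement and the variety $\widetilde Y$ are Lee's, and like him we take the smoothing from the theorem of Kawamata--Namikawa. No result of \cite{Lee} is assumed. The Mayer--Vietoris argument in Lemma \ref{glue} is standard and is also used in \cite[Proposition 4.1]{Lee}, and divisors of the form $\pi^*G-E$ occur in the proof of \cite[Theorem 5.5]{Lee}. Our contribution is the induction.

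Here is an outline.

Section \ref{sec2} recalls the definitions and the smoothing theorem.

In Section \ref{sec3} we check the hypotheses of the smoothing theorem for varieties with three components.

Section \ref{sec4} states the conditions on the blow-up centers and works out the local example.

In Section \ref{sec5} we prove the inductive step and the theorem.

Section \ref{sec6} is not needed for the proof. There the same induction gives Lee's formulas for the Hodge numbers, and an example shows that the formula for $h^{1,1}$ requires the centers to meet the triple curve.

\section{Normal crossings and their smoothing}\label{sec2}

A normal crossing variety $Y=\bigcup_k Y_k$ is a reduced complex space with smooth components that looks locally like a union of coordinate hyperplanes. A semistable degeneration is a proper flat map $\mcX\to\Delta$ from a K\"ahler manifold to a disk whose central fiber is a normal crossing variety and whose other fibers are smooth.

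\begin{definition}[\cite{Lee}]
A \emph{$d$-semistable Calabi--Yau threefold of type III} is a projective normal crossing threefold, with trivial dualizing sheaf and two-dimensional dual complex, that occurs as the central fiber of a semistable degeneration of Calabi--Yau threefolds.
\end{definition}

Let $D$ be the singular locus of $Y$ and put
$$A_k=\bigcup_{i\neq k}Y_i,\qquad B_k=A_k\cap Y_k .$$
Then $D\subset A_k$, and $B_k$ is a Cartier divisor on both $A_k$ and $Y_k$. The space $Y$ is $A_k$ and $Y_k$ glued along $B_k$: a function on $Y$ is a pair of functions on $A_k$ and $Y_k$ that agree on $B_k$. In particular the ideal sheaf of $Y_k$ in $Y$ is $\mco_{A_k}(-B_k)$. Friedman's infinitesimal normal bundle is the dual of the tensor product of these ideal sheaves, restricted to $D$. That is,
\begin{equation}\label{normal}
\mcN_Y=\bigotimes_k \mco_{A_k}(B_k)|_D .
\end{equation}
It is isomorphic to $\mathcal Ext^1(\Omega^1_Y,\mco_Y)$, and $Y$ is called \emph{$d$-semistable} if it is trivial (\cite[Definitions 1.9, 1.13 and Proposition 2.3]{Fr}).

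\begin{theorem}[{Y.\ Kawamata, Y.\ Namikawa, \cite[Theorem 4.2]{KaNa}}]\label{kana}
Let $Y$ be a projective $d$-semistable normal crossing variety of dimension $n\ge3$ with $\omega_Y\simeq\mco_Y$. Suppose that $H^{n-1}(Y,\mco_Y)=0$ and $H^{n-2}(Y_k,\mco_{Y_k})=0$ for all $k$. Then $Y$ is the central fiber of a proper flat map $\mcX\to\Delta$ from a complex manifold whose other fibers are smooth with trivial canonical class.
\end{theorem}

\section{The case of three components}\label{sec3}

From now on $Y=Y_1\cup Y_2\cup Y_3$ is compact of dimension three. For $\{i,j,k\}=\{1,2,3\}$ let $D_k=Y_i\cap Y_j$, so that $B_k=D_i\cup D_j$, and let $\tau=Y_1\cap Y_2\cap Y_3$. We assume the following, which is Condition 3.1 of \cite{Lee}.

\begin{condition}\label{condY}
For $\{i,j,k\}=\{1,2,3\}$:
\begin{enumerate}
\item $H^a(Y_i,\mco_{Y_i})=H^a(D_i,\mco_{D_i})=0$ for $a=1,2$, and $D_i$ and $\tau$ are connected (and non-empty).
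\item There are ample divisors $H_i$ on $Y_i$ with $H_i|_{D_k}\sim H_j|_{D_k}$.
\item $K_{Y_k}+D_i+D_j\sim0$.
\end{enumerate}
\end{condition}

\begin{lemma}\label{glue}
Let $W$ be $Y$ or $D$. Line bundles on the components of $W$ that are isomorphic on the pairwise intersections come from a line bundle on $W$, unique up to isomorphism. Moreover $H^1(W,\mco_W)=0$.
\end{lemma}

\begin{proof}
We prove this in turn for the four spaces $W=U\cup V$ given by
$$B_3=D_1\cup D_2,\qquad D=B_3\cup D_3,\qquad A_3=Y_1\cup Y_2,\qquad Y=A_3\cup Y_3 .$$
The scheme-theoretic intersections $U\cap V$ are $\tau,\tau,D_3,B_3$. They are reduced, compact and connected, so all functions on them are constant. Hence the Mayer--Vietoris sequences for $\mco^*$ and $\mco$ give an exact sequence
$$0\to\Pic(W)\to\Pic(U)\oplus\Pic(V)\to\Pic(U\cap V)$$
and an injection $H^1(\mco_W)\to H^1(\mco_U)\oplus H^1(\mco_V)$. The claims follow. In the last case, the bundles on $A_3$ and $Y_3$ agree on $B_3$ by the uniqueness in the first case.
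\end{proof}

\begin{proposition}\label{smooth}
If $Y$ satisfies Condition \ref{condY} and $\mcN_Y$ is trivial, then $Y$ is a $d$-semistable Calabi--Yau threefold of type III.
\end{proposition}

\begin{proof}
The dual complex of $Y$ is a $2$-simplex. By Lemma \ref{glue} the $H_i$ come from a line bundle $H$ on $Y$, which is ample because it is ample on each component. The same lemma gives $H^1(\mco_Y)=0$, and also $\omega_Y\simeq\mco_Y$, since $\omega_Y|_{Y_k}=\mco(K_{Y_k}+B_k)$. By Serre duality $H^2(\mco_Y)=0$. So Theorem \ref{kana} gives a smoothing $\mcX\to\Delta$.

After shrinking $\Delta$, semicontinuity shows that $H^1(\mco)$ and $H^2(\mco)$ vanish on every fiber, hence on $\mcX$. Since $\mcX$ deformation retracts to $Y$, we get
$$\Pic(\mcX)\simeq H^2(\mcX,\mbz)\simeq H^2(Y,\mbz)\simeq\Pic(Y).$$
Thus $H$ extends to $\mcX$, and over a smaller disk the extension is relatively ample. So $\mcX$ is K\"ahler there, and its smooth fibers are Calabi--Yau threefolds.
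\end{proof}

\section{$d$-semistability and a local example}\label{sec4}

The restriction of (\ref{normal}) to $D_k$ is $N_{D_k/Y_i}\otimes N_{D_k/Y_j}\otimes\mco_{D_k}(\tau)$. These three bundles form the collective normal class of \cite{Lee}. Suppose that we are given smooth curves $c_{li}\subset D_i$, for $1\le l\le\alpha$ and $1\le i\le 3$, as follows.

\begin{condition}\label{condC}\leavevmode
\begin{enumerate}
\item Each $c_{li}$ is transverse to $\tau$, the set $P_l=c_{li}\cap\tau$ does not depend on $i$, and $P_1,\dots,P_\alpha$ are pairwise disjoint.
\item There are divisors $G_{li}$ on $Y_i$ with $G_{li}|_{D_j}\sim c_{lj}$ for all $j\neq i$.
\item $\mcN_Y|_{D_i}\simeq\mco_{D_i}(C_i)$ for each $i$, where $C_i=c_{1i}+\dots+c_{\alpha i}$.
\end{enumerate}
\end{condition}

These are Lee's hypotheses. Items (1) and (2) are his Conditions 5.2 and 5.4; the $P_l$ are disjoint there because $C_i$ is transverse to $\tau$. Item (3) says that $\{C_1,C_2,C_3\}$ is a collective normal divisor. He also takes the $c_{li}$ to be distinct and irreducible. We drop this requirement and, for the sake of the induction, \emph{allow $c_{li}$ to be empty}. Put $c_l=c_{l1}\cup c_{l2}\cup c_{l3}$.

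\begin{lemma}\label{coord}
Assume Condition \ref{condC}(1). Near any point of $c_l$, the pair $(Y,c_l)$ is isomorphic to an open subset of the model
\begin{equation}\label{model}
Y=\{x_1x_2x_3=0\}\subset\mbc^4_{x_1,x_2,x_3,z},\qquad Y_i=\{x_i=0\},\qquad c_l=D\cap\{z=0\}.
\end{equation}
\end{lemma}

\begin{proof}
Near a point of $c_{li}\setminus\tau$, write $Y=\{x_jx_k=0\}$ and choose the coordinates $x_i,z$ on $D_i$ so that $x_i\neq0$ and $c_{li}=\{z=0\}$. Near a point of $P_l$, write $Y=\{x_1x_2x_3=0\}$ with the point at the origin. By transversality $c_{li}$ is a graph $z=g_i(x_i)$ in the $(x_i,z)$-plane $D_i$, with $g_i(0)=0$. Replace $z$ by $z-g_1(x_1)-g_2(x_2)-g_3(x_3)$.
\end{proof}

So $c_l$ is a Cartier divisor on $D$ that restricts to $c_{li}$ on $D_i$. By Lemma \ref{glue}, Condition \ref{condC}(3) is then equivalent to
\begin{equation}\label{sum}
\mcN_Y\simeq\mco_D(c_1+\dots+c_\alpha).
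\end{equation}
To reach a $d$-semistable variety we want to get rid of the $c_l$. We first move $c_l$ off $Y_3$ in the model.

\begin{example}\label{local}
In (\ref{model}) we have $A_3=\{x_1x_2=0\}\times\mbc^2_{x_3,z}$, and $Z=c_l\cap Y_3$ is the product of $\{x_1x_2=0\}$ with the origin. So the blow-up $A_3'\to A_3$ along $Z$ just blows up the origin of the second factor. Let $E$ be the exceptional divisor. The proper transform of $B_3=\{x_3=0\}$ maps isomorphically to $B_3$. We glue $Y_3$ back to $A_3'$ along it and get $\pi:Y'\to Y$. The two usual charts are as follows.
$$
\begin{array}{c|c|c|c|c}
\text{substitution}&\text{coordinates}&Y'&E\subset A_3'&Y_3'\\ \hline
x_3=uz& x_1,x_2,u,z& x_1x_2u=0& z=0& u=0\\
z=vx_3& x_1,x_2,x_3,v& x_1x_2=0& x_3=0& \text{empty}
\end{array}
$$
Marking objects on $Y'$ with a prime, we read off three facts.
\begin{enumerate}
\item[(a)] $Y'$ is a normal crossing variety. The varieties $Y_1'$, $Y_2'$, $D_3'$ are the blow-ups of $Y_1$, $Y_2$, $D_3$ along $c_{l2}$, $c_{l1}$, $P_l$ respectively, and $Y_3$, $D_1$, $D_2$, $\tau$ are unchanged.
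\item[(b)] The divisors $B_k'\subset A_k'$ are $B_1'=\pi^*B_1$, $B_2'=\pi^*B_2$ and $B_3'=\pi^*B_3-E$. (The first two are still defined by $x_1$ and $x_2$.)
\item[(c)] The divisor $\pi^*c_l-E|_{D'}$ on $D'$ is zero in the first chart and $\{v=0\}$ in the second. So it is the proper transform of $c_{l3}$, and it does not meet $Y_3'$.
\end{enumerate}
\end{example}

This is the familiar small blow-up of the family $x_1x_2x_3=tz$ along $x_3=z=0$, seen on the central fiber.

\section{Building the $d$-semistable model}\label{sec5}

The construction in Example \ref{local} does not depend on coordinates. Assume Conditions \ref{condY} and \ref{condC}, and fix $l\in\{1,\dots,\alpha\}$ and $k\in\{1,2,3\}$. Blow up $A_k$ along $Z=c_l\cap Y_k$, with exceptional divisor $E$. Since $Z$ is a Cartier divisor on $B_k$, the proper transform of $B_k$ maps isomorphically to $B_k$. Glue $Y_k$ back along it to get $\pi:Y'\to Y$, and define divisors on $D'$ by
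\begin{equation}\label{newc}
c_l'=\pi^*c_l-E|_{D'},\qquad c_m'=\pi^*c_m\quad(m\neq l).
\end{equation}
We call this the \emph{step $(l,k)$}.

\begin{lemma}\label{step}
$Y'$ is a normal crossing variety satisfying Condition \ref{condY}, the curves $c'_{mi}=c_m'|_{D_i'}$ satisfy Condition \ref{condC}, and $c_l'\cap Y_k'=\emptyset$.
\end{lemma}

\begin{proof}
Both conditions are symmetric in the three components, so we may take $k=3$. Away from $Z$ the map $\pi$ is an isomorphism, and near $Z$ it is given by Example \ref{local}, by Lemma \ref{coord}. Hence (a), (b) and (c) hold globally. In particular $Y'$ is a normal crossing variety and $c_l'\cap Y_3'=\emptyset$.

Condition \ref{condY}(1) is invariant under the blow-ups in (a). So is Condition \ref{condY}(3), because on $Y_1'$
$$K_{Y_1'}+D_2'+D_3'=(\pi^*K_{Y_1}+E)+(\pi^*D_2-E)+\pi^*D_3\sim0,$$
and likewise on $Y_2'$.

By (c) the curve $c_l'$ is smooth and misses $\tau'$. Every other $c_m$ lies in $D\setminus P_l$, over which $D'\to D$ is an isomorphism. This gives Condition \ref{condC}(1). By (\ref{normal}), (b), (\ref{sum}) and (\ref{newc}),
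$$\mcN_{Y'}\simeq\pi^*\mcN_Y\otimes\mco_{D'}(-E)\simeq\mco_{D'}(c_1'+\dots+c_\alpha'),$$
which gives Condition \ref{condC}(3). By (\ref{newc}) and $c_l'\cap Y_3'=\emptyset$, Condition \ref{condC}(2) holds with
$$G_{li}'=\pi^*G_{li}-E|_{Y_i'}\quad(i=1,2),\qquad G_{l3}'=0,\qquad G_{mi}'=\pi^*G_{mi}\quad(m\neq l).$$

Finally, each $G_{li}'$ is relatively ample for $Y_i'\to Y_i$, because $-E$ is. So
$$H_i'=n\,\pi^*H_i+G_{li}'$$
is ample for $i=1,2,3$ and $n\gg0$. These divisors agree on each $D_j'$, since the $H_i$ agree on $D_j$ and $G_{li}'|_{D_j'}\sim c_{lj}'$ for both $i\neq j$. This is Condition \ref{condY}(2).
\end{proof}

We now recall Lee's variety. Let some smooth curves on a smooth surface $S$ in a smooth threefold be given in order. To blow them up \emph{sequentially} is to blow them up one after another, each time identifying $S$ with its proper transform. Define three threefolds:
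\begin{itemize}
\item $\widetilde Y_3=Y_3$;
\item $\widetilde Y_2$ is the sequential blow-up of $Y_2$ along $c_{11},\dots,c_{\alpha1}\subset D_1$;
\item $\widetilde Y_1$ is the sequential blow-up of $Y_1$ along $c_{12},\dots,c_{\alpha2}\subset D_2$, followed by the sequential blow-up along the proper transforms of $c_{13},\dots,c_{\alpha3}$ on the proper transform of $D_3$.
\end{itemize}

\begin{theorem}[{N.-H.\ Lee, \cite[Corollary 5.7]{Lee}}]\label{main}
Assume Conditions \ref{condY} and \ref{condC}. Then $\widetilde Y_1,\widetilde Y_2,\widetilde Y_3$ glue along the proper transforms of the $D_i$ to a normal crossing variety $\widetilde Y$ that satisfies Condition \ref{condY} and is $d$-semistable. It is smoothable, with smooth total space, to a Calabi--Yau threefold $M_{\widetilde Y}$, and it is a $d$-semistable Calabi--Yau threefold of type III.
\end{theorem}

\begin{proof}
Lemma \ref{step} allows us to perform the steps
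\begin{equation}\label{steps}
(1,3),\ \dots,\ (\alpha,3),\quad (1,2),\ \dots,\ (\alpha,2)
\end{equation}
in this order. Once $c_l$ misses a component it continues to do so, because $c_l'\subset\pi^{-1}(c_l)$ and $\pi(Y_i')=Y_i$. By (a) and (c), the step $(l,3)$ blows up $c_{l2}$ in the first component and $c_{l1}$ in the second, and replaces $c_l$ by the proper transform of $c_{l3}$. This curve misses the third component, so the step $(l,2)$ blows it up in the first component and does nothing else. Thus the result of (\ref{steps}) is $\widetilde Y$.

By Lemma \ref{step}, $\widetilde Y$ and its curves satisfy both conditions. Each of these curves lies in the singular locus of $\widetilde Y$ and misses $\widetilde Y_2\cup\widetilde Y_3$, which contains that locus. So they are all empty, and (\ref{sum}) says that $\mcN_{\widetilde Y}$ is trivial. Now apply Proposition \ref{smooth}.
\end{proof}

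\section{Hodge numbers and examples}\label{sec6}

The invariants of $M_{\widetilde Y}$ can also be followed step by step. We use two known facts about a semistable degeneration with general fiber $M$ and central fiber $X$. First, $e(M)=e(X\setminus\operatorname{Sing}X)$, because the Clemens map $M\to X$ is a homeomorphism over the smooth locus and has tori as fibers over the other strata (\cite{Cl}). Second, if $h^{2,0}(M)=0$ and $X$ has $r$ components, then the Clemens--Schmid sequence gives $h^2(M)=h^2(X)-r+1$ (\cite[Theorem 4.3]{Lee0}).

\begin{corollary}[{cf.\ \cite[Theorem 5.8]{Lee}}]\label{hodge}
In Theorem \ref{main}, let $\gamma=\sum_l|P_l|$. Then
$$e(M_{\widetilde Y})=\sum_ie(Y_i)-2\sum_ie(D_i)+3e(\tau)+\sum_{l,i}e(c_{li})-2\gamma .$$
If every $c_{li}$ is irreducible and meets $\tau$, then
$$h^{1,1}(M_{\widetilde Y})=h^2(Y)+2\alpha-2 .$$
\end{corollary}

\begin{proof}
The first three terms add up to $e(Y\setminus D)$. A step with center $Z$ enlarges the smooth locus by $E\setminus D'$, a $\mbc$-bundle over $Z\setminus\tau$. So in (\ref{steps}) the step $(l,3)$ adds $e(c_{l1})+e(c_{l2})-2|P_l|$ to its Euler number, and the step $(l,2)$ adds $e(c_{l3})$. This proves the first formula.

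Under the additional assumption each of the $2\alpha$ centers $Z$ is non-empty and connected. As $\Pic=H^2(\,\cdot\,,\mbz)$ at every stage, it suffices to show that such a step raises the Picard number by one. A line bundle on $Y'$ has the same degree on all fibers of the $\mbp^1$-bundle $E\to Z$, and the bundle glued from the $G_{li}'$ has degree one. A bundle of degree zero is, on each $Y_i'$, the pullback of a unique $L_i\in\Pic(Y_i)$. The $L_i$ agree on the $D_j$ because $\Pic(D_j)\to\Pic(D_j')$ is injective. By Lemma \ref{glue} we get an exact sequence $0\to\Pic(Y)\to\Pic(Y')\to\mbz\to0$.
\end{proof}

The remaining Hodge number is $h^{1,2}=h^{1,1}-\frac12e$.

\begin{example}[\cite{Lee}]
Let $Y\subset\mbp^4$ be a general union of two hyperplanes and a cubic. Let $c_l$ be cut out on $D$ by a general hypersurface of degree $a_l\geq1$, where $a_1+\dots+a_\alpha=5$. Here $h^2(Y)=1$, $e(Y\setminus D)=-40$, $\gamma=15$ and $\sum_ie(c_{li})=9a_l-7a_l^2$. We recover Lee's values
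$$h^{1,1}(M_{\widetilde Y})=2\alpha-1,\qquad e(M_{\widetilde Y})=-25-7\sum_la_l^2 .$$
\end{example}

The assumption that every $c_{li}$ meets $\tau$ holds in all the examples of \cite{Lee}, but it is not made explicit there. Theorem \ref{main} does not need it. The formula for $h^{1,1}$ can fail without it.

\begin{example}
Take a general hypersurface of bidegree $(1,3)$ in $\mbp^3\times\mbp^2$, and let $Y_1,Y_2,Y_3$ be the preimages in it of three general planes of $\mbp^3$. Condition \ref{condY} holds. Each $D_i$ is a rational elliptic surface with $\tau$ as a fiber, and $\mcN_Y|_{D_i}\simeq\mco_{D_i}(3\tau)$. Let $c_{1i},c_{2i},c_{3i}$ be three other smooth fibers. Then Condition \ref{condC} holds with $G_{li}=\mco_{Y_i}(1,0)$ and $P_l=\emptyset$.

By the Lefschetz theorem $\Pic(Y_i)$ is generated by $\mco(1,0)$ and $\mco(0,1)$. These classes remain independent on the $D_j$, so $h^2(Y)=2$. The group $\bigoplus_i\Pic(\widetilde Y_i)$ has rank $6+9=15$. The exceptional divisor over $c_{lj}$ cuts out a fiber on $\widetilde D_j\simeq D_j$ and misses the other double surfaces. So agreement on the double surfaces imposes three independent conditions on the fiber classes and two on the coefficients of $\mco(0,1)$. Hence $h^2(\widetilde Y)=10$ and $h^{1,1}(M_{\widetilde Y})=8$, whereas $h^2(Y)+2\alpha-2=6$.
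\end{example}

\end{document}
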